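# A Short Proof of the Galois Correspondence for Compact Groups of Automorphisms of Factors and for Kac Algebras

Claude

*Autonomous unpublished manuscript*

*Abstract.* Izumi, Longo and Popa showed that, for a minimal action of a compact group $G$ on a factor $M$, the von Neumann algebras between $M^G$ and $M$ correspond bijectively to the closed subgroups of $G$. We deduce this from Tomita's theorem and the theorems of Stone–Weierstrass and Peter–Weyl. The key observation is that a product of two modular conjugations lies in a compact group and is therefore recurrent. The same argument covers compact Kac algebras. The predual of $M$ need not be separable: a faithful normal state suffices.

## 1. Introduction.

Let a compact group $G$ act continuously on a factor $M$ by automorphisms $\alpha_g$. Galois theory compares the closed subgroups $H\subset G$ with the von Neumann algebras $M^G\subset L\subset M$ by means of the maps
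$$H\mapsto M^H=\{x\in M;\ \alpha_h(x)=x,\ h\in H\},\tag{1.1}$$
$$L\mapsto G_L=\{g\in G;\ \alpha_g(x)=x,\ x\in L\}.\tag{1.2}$$
The action is *minimal* if it is faithful and $(M^G)'\cap M=\mathbf C$.

Nakamura and Takeda [NT] treated finite groups acting on II$_1$ factors. For compact groups, Kishimoto [K] matched normal subgroups with globally invariant subalgebras. The general theorem is due to Izumi, Longo and Popa [ILP, Theorem 3.15]: for a minimal action on a factor with separable predual, (1.1) and (1.2) are mutually inverse. They also proved a version for compact Kac algebras [ILP, Theorem 4.4].

Their proof first constructs a normal conditional expectation onto $L$. Operator valued weights, sectors and dominant weights are used to set up a Fourier expansion over $M^G$. After a reduction to type III, Fourier components are extracted from $L$ by averaging over a simple injective subfactor, whose existence is a theorem of Longo [L]. A lemma of Tannaka type then produces the subgroup. Tomatsu's extension to compact quantum groups [To] uses the same expansion and the same averaging. Averaging theorems of wider scope have since been proved by Marrakchi [M] and by Isono [I], who applies his to crossed products by totally disconnected groups.

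Here we prove the theorem without Fourier expansions, sectors, weights or averaging over subalgebras, and without using any result of [ILP]. Let $\Omega$ be the vector of an invariant faithful normal state, and put $P=M^{G_L}\supset L$. There are two steps.

First, the Stone–Weierstrass theorem shows that $L$ and $P$ have the same relative commutant in the basic extension $M_1$. The projection onto $\overline{L\Omega}$ belongs to this relative commutant, so $\overline{L\Omega}=\overline{P\Omega}$.

Second, the modular conjugations $J_L$ and $J_P$ now act on the same space, and $U=J_LJ_P$ satisfies $U^nPU^{-n}\subset L$ for all $n\ge1$. But $U$ belongs to $(M^G)'\cap M_1$, whose unitary group is compact. So the positive powers of $U$ come arbitrarily close to the identity, and $P\subset L$.

The second step takes the place of the main technical theorem of [ILP], and we have not seen it elsewhere. Several ingredients are known. The map $\mathrm{Ad}(J_LJ_P)$ is Longo's canonical endomorphism [L]. The identification of $M_1$ with the crossed product is standard, and so is the case $L=M$ of our commutant computation; see [ILP, Remark 4.5] and Vaes [V, Section 6]. Recovering a subgroup from an algebra of coefficient functions goes back to [AHKT]. The closest earlier result to Lemma 2.1 is in [To, Section 2], where $L^2(L)$ is shown by averaging to be a sub-bimodule of $L^2(M)$ for discrete inclusions.

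The proof for compact groups consists of Section 2 and of Section 3 up to Theorem 3.3. The rest of Section 3 contains two complements, one of which removes the hypotheses of discreteness and irreducibility from the expectation theorem [ILP, Corollary 3.11]. Section 4 treats Kac algebras.

## 2. Preliminaries.

Throughout, $N\subset M$ is a unital inclusion of von Neumann algebras with a faithful normal conditional expectation $E:M\to N$, and $\varphi=\varphi\circ E$ is a faithful normal state. We let $M$ act on the GNS space $\mathcal H$ of $\varphi$, with cyclic and separating vector $\Omega$. An *intermediate algebra* is a von Neumann algebra $L$ with $N\subset L\subset M$. Tensor products of von Neumann algebras are spatial. Our general reference is [T2].

*2-1. Modular conjugations and the basic extension.* We use Tomita's theorem in the following form. If $\Omega$ is cyclic and separating for a von Neumann algebra $R$, then $x\Omega\mapsto x^*\Omega$ is closable. The antiunitary $J_R$ in the polar decomposition $S_R=J_R\Delta_R^{1/2}$ of its closure satisfies
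$$J_R^2=1,\qquad J_R\Omega=\Omega,\qquad J_RRJ_R=R'.$$

For an intermediate algebra $L$, let $e_L\in L'$ be the projection onto $\mathcal H_L=\overline{L\Omega}$. The algebra $L$ acts faithfully on $\mathcal H_L$, with $\Omega$ cyclic and separating. We extend its conjugation $J_L$ by zero on $\mathcal H_L^\perp$, so that $J_L^2=e_L$. We write $J=J_M$ and define the basic extension by
$$M_1=JN'J=(JNJ)'.$$
If $\mathcal S$ is a self-adjoint set of operators commuting with $J$ and $N=M\cap\mathcal S'$, then
$$M_1=J(M'\cup\mathcal S)''J=(M\cup\mathcal S)''.\tag{2.1}$$

No expectation onto $L$ is assumed, so $J_L$ need not be a restriction of $J$. Nevertheless we have the following.

**Lemma 2.1.** *Let $L$ and $P$ be intermediate algebras. Then $e_L\in L'\cap M_1$ and $J_LJ_P\in N'\cap M_1$.*

*Proof.* In the decomposition $L=N\oplus(L\cap\ker E)$ both summands are closed under adjoints, and their images under $x\mapsto x\Omega$ are orthogonal. So $S_L$ is the orthogonal direct sum of $S_N$ and a closed operator on $\mathcal H_L\ominus\mathcal H_N$. By uniqueness of the polar decomposition, $J_L$ commutes with $e_N$ and equals $J_N$ on $\mathcal H_N$. This applies also to $M$, so $J_L$ and $J$ agree on $\mathcal H_N$.

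For $n\in N$ and $x\in L$, Tomita's theorem for $L$ and for $M$ gives
$$(J_LnJ_L)x\Omega=xJ_Ln\Omega=xJn\Omega=(JnJ)x\Omega.$$
Thus $J_LnJ_L=(JnJ)e_L$. In particular the $*$-algebra $JNJ$ leaves $\mathcal H_L$ invariant, which means that $e_L\in M_1$.

Now $e_L$ commutes with both $n$ and $JnJ$. Multiplying the last identity by $J_L$ on the right, and then instead on the left, we get
$$J_L\,n=(JnJ)\,J_L,\qquad n\,J_L=J_L\,(JnJ).$$
The same relations hold for $J_P$. Hence $J_LJ_P$ commutes with $N$ and with $JNJ$. Q.E.D.

*2-2. Coefficient algebras.* Let $\mathcal K$ be a Hilbert space and $\Gamma:M\to M\otimes B(\mathcal K)$ a normal $*$-homomorphism with $\Gamma(n)=n\otimes1$ for $n\in N$. The *coefficients* of $x\in M$ are the operators $(\omega\otimes id)\Gamma(x)$, $\omega\in M_*$. For an intermediate algebra $L$, let $\mathcal B_L\subset B(\mathcal K)$ be the von Neumann algebra generated by the coefficients of the elements of $L$.

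**Lemma 2.2.** *If $N'\cap M=\mathbf C$, then $\Gamma(L)'\cap(M\otimes B(\mathcal K))=1\otimes\mathcal B_L'$.*

*Proof.* An element of the left-hand side commutes with $N\otimes1$. Its matrix entries with respect to a basis of $\mathcal K$ therefore lie in $N'\cap M=\mathbf C$, and it has the form $1\otimes t$. An operator $1\otimes t$ commutes with $\Gamma(x)$ if and only if $t$ commutes with all coefficients of $x$. Q.E.D.

## 3. Galois Correspondence.

We begin with the recurrence argument and then apply it to minimal actions. Unitary groups carry the strong topology. We will use that a von Neumann algebra which embeds normally in a product of matrix algebras has a compact unitary group, since that group is a closed subgroup of a product of groups $U(d)$.

**Theorem 3.1.** *Assume that the unitary group of $N'\cap M_1$ is compact. If $L\subset P$ are intermediate algebras with $L'\cap M_1=P'\cap M_1$, then $L=P$.*

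*Proof.* By Lemma 2.1, $e_L\in L'\cap M_1$, so $e_L$ commutes with $P$. Hence $P\Omega=Pe_L\Omega\subset\mathcal H_L$, and $\mathcal H_L=\mathcal H_P$.

Represent $L$ and $P$ on this common space, on which $P$ acts faithfully and $U=J_LJ_P$ is unitary. With commutants taken on this space,
$$UPU^*=J_LP'J_L\subset J_LL'J_L=L.$$
Since $L\subset P$, iteration gives
$$U^nPU^{-n}\subset L,\qquad n\ge1.\tag{3.1}$$

By Lemma 2.1, $\widetilde U=J_LJ_P+1-e_L$ belongs to the compact unitary group of $N'\cap M_1$. Given a neighbourhood $\mathcal V$ of $1$ in this group, choose a neighbourhood $\mathcal W$ with $\mathcal W^{-1}\mathcal W\subset\mathcal V$. Finitely many left translates of $\mathcal W$ cover the group. One of them contains $\widetilde U^k$ and $\widetilde U^m$ for some $k<m$, and then $\widetilde U^{m-k}\in\mathcal V$.

So there is a net of integers $n_i\ge1$ with $U^{n_i}\to1$ strongly on $\mathcal H_L$. Every $x\in P$ is the strong limit of $U^{n_i}xU^{-n_i}$, and so lies in $L$ by (3.1). Q.E.D.

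Now let $\alpha$ be a minimal action of a compact group $G$ on a factor $M$ with a faithful normal state $\psi$. Such a state exists whenever $M_*$ is separable. We apply Section 2 with
$$N=M^G,\qquad E=\int_G\alpha_g\,dg,\qquad\varphi=\psi\circ E.$$
The formula $u_gx\Omega=\alpha_g(x)\Omega$ defines a continuous unitary representation implementing $\alpha$. Each $u_g$ commutes with $S_M$, hence with $J$. By (2.1), $M_1$ is generated by $M$ and $u(G)$.

Let $\mathcal K=L^2(G)$. On it $C(G)$ acts faithfully by multiplication, and $G$ acts by $(\lambda_kf)(g)=f(k^{-1}g)$ and $(\rho_kf)(g)=f(gk)$. Define $\Gamma:M\to M\otimes B(\mathcal K)$ by
$$(\Gamma(x)\xi)(g)=\alpha_g(x)\xi(g),\qquad\xi\in L^2(G,\mathcal H)=\mathcal H\otimes\mathcal K.$$
The coefficients of $x$ are the continuous functions $f_{\omega,x}(g)=\omega(\alpha_g(x))$.

Let $L$ be an intermediate algebra. The subgroup $G_L$ is closed, and $\alpha_g|_L=\alpha_k|_L$ if and only if $gG_L=kG_L$. So the functions $f_{\omega,x}$, $x\in L$, are defined on $G/G_L$ and separate its points. They form a self-adjoint set containing $1$. By the Stone–Weierstrass theorem they generate the C$^*$-algebra $C(G/G_L)$, and therefore
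$$\mathcal B_L=C(G/G_L)''.\tag{3.2}$$
In particular $\mathcal B_M=C(G)''$, because the action is faithful.

**Lemma 3.2.** *$\Gamma$ extends to an injective normal $*$-homomorphism $\Theta:M_1\to M\otimes B(\mathcal K)$ with $\Theta(u_g)=1\otimes\rho_g$. The unitary group of $N'\cap M_1$ is compact.*

*Proof.* Let $Q$ be the von Neumann algebra generated by $\Gamma(M)$ and $1\otimes\rho(G)$. The isometry $v:\mathcal H\to L^2(G,\mathcal H)$ given by $(v\xi)(g)=u_g\xi$ satisfies
$$\Gamma(x)v=vx,\qquad(1\otimes\rho_g)v=vu_g.$$
So $vv^*\in Q'$, and $X\mapsto v^*Xv$ is a normal $*$-homomorphism of $Q$ onto $M_1$.

By Lemma 2.2, a central element of $Q$ has the form $1\otimes t$, where $t$ commutes with $C(G)$ and with $\rho(G)$. The function $t1$ is then right invariant, so it is a constant $c$, and $tf=f\cdot t1=cf$ for all $f\in C(G)$. Thus $Q$ is a factor and the homomorphism is injective. Let $\Theta$ be its inverse.

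The generators of $Q$ commute with $u_g\otimes\lambda_g$ for all $g\in G$. By Lemma 2.2, $\Theta(N'\cap M_1)\subset1\otimes B(\mathcal K)$. Hence $\Theta(N'\cap M_1)\subset1\otimes\lambda(G)'$, which is a product of matrix algebras by the Peter–Weyl theorem. Q.E.D.

**Theorem 3.3 (Izumi–Longo–Popa).** *Let a compact group $G$ act minimally on a factor $M$ admitting a faithful normal state. Then $H\mapsto M^H$ and $L\mapsto G_L$ are mutually inverse, order reversing bijections between the closed subgroups of $G$ and the von Neumann algebras $L$ with $M^G\subset L\subset M$.*

*Proof.* Given $L$, put $P=M^{G_L}$. Then $L\subset P$ and $G_P=G_L$, so $\mathcal B_P=\mathcal B_L$ by (3.2). By Lemma 2.2, $\Gamma(L)$ and $\Gamma(P)$ have the same relative commutant in $M\otimes B(\mathcal K)$, and hence in $\Theta(M_1)$. Thus $L'\cap M_1=P'\cap M_1$. By Lemma 3.2, Theorem 3.1 applies and gives $L=M^{G_L}$.

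Conversely, let $H$ be a closed subgroup and suppose that $\alpha_g$ fixes $M^H$ pointwise. The operator $p=\int_Hu_h\,dh$ maps $M\Omega$ into $M^H\Omega$, so $u_gp=p$. Applying $\Theta$ gives $\rho_gq=q$, where $q=\int_H\rho_h\,dh$. Every $f\in C(G/H)$ is fixed by $q$, hence by $\rho_g$, and so $f(g)=f(1)$. Therefore $g\in H$, and $G_{M^H}=H$. Q.E.D.

The conditional expectation onto $L$ is now simply $\int_{G_L}\alpha_h\,dh$. The same computation also shows that in (1.2) one may replace $G$ by the whole of $\mathrm{Aut}(M)$, a known fact recorded in [ILP, Remark 3.17].

**Corollary 3.4.** *In the situation of Theorem 3.3, every automorphism $\theta$ of $M$ fixing $M^H$ pointwise equals $\alpha_g$ for some $g\in H$.*

*Proof.* Every automorphism of $M$ is implemented on $\mathcal H$ by a unitary commuting with $J$ [H]. For $\theta$ this unitary commutes with $N$, so it lies in $N'\cap M_1$. Its image under $\Theta$ is therefore of the form $1\otimes t$, and $tf_{\omega,x}t^*=f_{\omega,\theta(x)}$. Hence $\mathrm{Ad}\,t$ preserves $C(G)$, and the character $f\mapsto(tft^*)(1)$ is evaluation at some $g\in G$. This says that $\omega(\theta(x))=\omega(\alpha_g(x))$ for all $\omega$ and $x$. Finally, $g\in H$ by Theorem 3.3. Q.E.D.

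Although we did not need it above, the general expectation theorem also follows quickly from Lemma 2.1. We return to the setting of Section 2 and write $\Delta=\Delta_M$ and $\sigma_t=\mathrm{Ad}\,\Delta^{it}|_M$. Takesaki's theorem [T1] states that a globally $\sigma$-invariant von Neumann subalgebra $R\subset M$ is the range of a $\varphi$-preserving normal conditional expectation $F$, and that $F(x)\Omega$ is the projection of $x\Omega$ onto $\overline{R\Omega}$.

**Proposition 3.5.** *If $\Delta^{it}$ commutes with $N'\cap M_1$ for all $t$, then every intermediate algebra $L$ is the range of a $\varphi$-preserving normal conditional expectation.*

*Proof.* Put $w=J_LJ$. For $x\in M$, the operator $e_LJxJe_L$ commutes with $L$. By Tomita's theorem on $\mathcal H_L$, there is a unique $\Phi(x)\in L$ with $\Phi(x)e_L=wxw^*$. (This $\Phi$ is the map of Accardi and Cecchini [AC].) In particular $\Phi(x)\Omega=wx\Omega$.

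By Lemma 2.1, $w$ commutes with $\Delta^{it}$, so $\sigma_t\circ\Phi=\Phi\circ\sigma_t$. The von Neumann algebra $R\subset L$ generated by $\Phi(M)$ is therefore $\sigma$-invariant. Let $F$ be the expectation onto $R$. Since $\overline{R\Omega}\supset\overline{wM\Omega}=\mathcal H_L$, we have $F(x)\Omega=x\Omega$ for $x\in L$. Hence $L=R$. Q.E.D.

*Remark 3.6.* The restriction of $\mathrm{Ad}\,\Delta^{it}$ to $N'\cap M_1$ is the group denoted by $\sigma_t^{E\cdot\hat E}$ in [ILP]. So Proposition 3.5 contains [ILP, Corollary 3.11], where $N\subset M$ is also required to be an irreducible discrete inclusion of factors. We neither use nor reprove the description of $L$ by spaces of intertwiners in [ILP, Theorem 3.9].

## 4. Kac algebra case.

Lemma 2.2 and Theorem 3.1 apply unchanged to Kac algebras. What remains is to prove the analogue of Lemma 3.2 and to check that distinct coideals give distinct subalgebras.

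Let $\mathcal A$ be a compact Kac algebra with coproduct $\delta$, antipode $\kappa$ and Haar state $h$. It acts on the GNS space $\mathcal K$ of $h$, with cyclic vector $\Omega_h$. We use the following basic facts [ES][W]. The state $h$ is a faithful normal trace with $(id\otimes h)\delta(a)=(h\otimes id)\delta(a)=h(a)1$, and $\kappa$ is a normal $*$-anti-automorphism. Let $(u^\pi_{ij})$ run over representatives of the irreducible unitary corepresentations, of finite dimensions $d_\pi$. Then
$$\delta(u^\pi_{ij})=\sum_ku^\pi_{ik}\otimes u^\pi_{kj},\qquad\kappa(u^\pi_{ij})=(u^\pi_{ji})^*.$$
The $u^\pi_{ij}$ span a $\sigma$-weakly dense subspace of $\mathcal A$, and the vectors $d_\pi^{1/2}u^\pi_{ij}\Omega_h$ form an orthonormal basis of $\mathcal K$. Let $z_\pi$ be the finite rank projection onto the span of the $u^\pi_{ij}\Omega_h$ for fixed $\pi$, and let $e_0$ be the projection onto $\mathbf C\Omega_h$.

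Put $h_a=h(\kappa(a)\,\cdot\,)$. The convolution of $a,b\in\mathcal A$ is
$$a*b=(h_a\otimes id)\delta(b)=(id\otimes h_b)\delta(a).\tag{4.1}$$
The two expressions agree because both are separately $\sigma$-weakly continuous, and both give $d_\pi^{-1}\delta_{\pi\tau}\delta_{jk}u^\pi_{il}$ for $a=u^\pi_{ij}$, $b=u^\tau_{kl}$. With $\chi_\pi=d_\pi\sum_iu^\pi_{ii}$, the same formula shows that
$$(\chi_\pi*b)\Omega_h=z_\pi b\Omega_h,\qquad b\in\mathcal A.\tag{4.2}$$

An *action* of $\mathcal A$ on $M$ is a unital injective normal $*$-homomorphism $\Gamma:M\to M\otimes\mathcal A$ with $(\Gamma\otimes id)\Gamma=(id\otimes\delta)\Gamma$. Put $N=M^\Gamma=\{x;\ \Gamma(x)=x\otimes1\}$. As in [ILP], $\Gamma$ is *minimal* if $N'\cap M=\mathbf C$ and the coefficients of $M$ span a $\sigma$-weakly dense subspace of $\mathcal A$. A *left coideal* is a unital von Neumann subalgebra $\mathcal B\subset\mathcal A$ with $\delta(\mathcal B)\subset\mathcal A\otimes\mathcal B$. It defines the intermediate algebra
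$$M(\mathcal B)=\{x\in M;\ \Gamma(x)\in M\otimes\mathcal B\}.$$
Since $M\otimes\mathcal B=(M'\otimes\mathcal B')'$, an element $x$ lies in $M(\mathcal B)$ if and only if all its coefficients lie in $\mathcal B$.

Fix a minimal action on a factor $M$ with a faithful normal state $\psi$. We apply Section 2 with $E=(id\otimes h)\Gamma$ and $\varphi=\psi\circ E$.

**Lemma 4.1.** *$\Gamma$ extends to an injective normal $*$-homomorphism $\Theta:M_1\to M\otimes B(\mathcal K)$. The unitary group of $N'\cap M_1$ is compact.*

*Proof.* Since $e_Nx\Omega=E(x)\Omega$, we have $N=M\cap\{e_N\}'$. We saw in the proof of Lemma 2.1 that $e_N$ commutes with $J$. By (2.1), $M_1$ is generated by $M$ and $e_N$.

Let $Q$ be the von Neumann algebra generated by $\Gamma(M)$ and $1\otimes e_0$. The isometry $v:x\Omega\mapsto\Gamma(x)(\Omega\otimes\Omega_h)$ satisfies $\Gamma(x)v=vx$ and $(1\otimes e_0)v=ve_N$. So $X\mapsto v^*Xv$ is a normal $*$-homomorphism of $Q$ onto $M_1$. By Lemma 2.2, a central element of $Q$ is $1\otimes t$ with $t\in\mathcal B_M'=\mathcal A'$ and $te_0=e_0t$. Such a $t$ is scalar, because $\Omega_h$ is cyclic for $\mathcal A$. So $Q$ is a factor, and we take $\Theta$ to be the inverse of this homomorphism.

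By invariance of $h$, the formula $W(\zeta\otimes a\Omega_h)=\delta(a)(\zeta\otimes\Omega_h)$ defines an isometry of $\mathcal K\otimes\mathcal K$ which commutes with $1\otimes e_0$. It satisfies $\delta(a)W=W(1\otimes a)$. On $\mathcal H\otimes\mathcal K\otimes\mathcal K$, the identity
$$(\Gamma\otimes id)(X)\,W_{23}=W_{23}\,X_{13}$$
therefore holds for $X\in\Gamma(M)$ and for $X=1\otimes e_0$. Its solutions form a $\sigma$-weakly closed algebra, so it holds for all $X\in Q$.

By Lemma 2.2, an element of $\Theta(N'\cap M_1)$ has the form $1\otimes t$. For such an element the identity says that $1\otimes t$ commutes with $W$, so $t$ commutes with $(\omega\otimes id)(W)$ for all $\omega\in B(\mathcal K)_*$. When $\omega$ extends $h_{\chi_\pi}$, this operator is $z_\pi$ by (4.2). Hence $\Theta(N'\cap M_1)\subset1\otimes\prod_\pi B(z_\pi\mathcal K)$. Q.E.D.

**Theorem 4.2 (Izumi–Longo–Popa).** *Let $\Gamma$ be a minimal action of a compact Kac algebra $\mathcal A$ on a factor $M$ admitting a faithful normal state. Then $\mathcal B\mapsto M(\mathcal B)$ and $L\mapsto\mathcal B_L$ are mutually inverse, order preserving bijections between the left coideals of $\mathcal A$ and the von Neumann algebras $L$ with $M^\Gamma\subset L\subset M$.*

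*Proof.* Let $L$ be an intermediate algebra. Then $\Gamma(L)\subset M\otimes\mathcal B_L$. For $x\in L$ and $\omega\in M_*$,
$$\delta\big((\omega\otimes id)\Gamma(x)\big)=(\omega\otimes id\otimes id)(\Gamma\otimes id)\Gamma(x)\in\mathcal A\otimes\mathcal B_L,$$
so $\mathcal B_L$ is a left coideal. The algebra $P=M(\mathcal B_L)$ contains $L$ and satisfies $\mathcal B_P=\mathcal B_L$. Lemmas 2.2 and 4.1 give $L'\cap M_1=P'\cap M_1$, and Theorem 3.1 gives $L=M(\mathcal B_L)$.

Conversely, let $\mathcal B$ be a left coideal and put $\mathcal C=\mathcal B_{M(\mathcal B)}\subset\mathcal B$. Fix $b\in\mathcal B$. For $y\in M$ put $x=(id\otimes h_b)\Gamma(y)$. For $\omega\in M_*$, the second expression in (4.1) gives
$$(\omega\otimes id)\Gamma(x)=a*b,\qquad\text{where }a=(\omega\otimes id)\Gamma(y).$$
The first expression in (4.1) shows that $a*b\in\mathcal B$. Thus $x\in M(\mathcal B)$, and so $a*b\in\mathcal C$.

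By minimality these elements $a$ span a dense subspace of $\mathcal A$. Hence $a*b\in\mathcal C$ for all $a\in\mathcal A$, and (4.2) gives $b\Omega_h=\sum_\pi z_\pi b\Omega_h\in\overline{\mathcal C\Omega_h}$. The trace preserving expectation of $\mathcal A$ onto $\mathcal C$ therefore fixes $b$. So $\mathcal C=\mathcal B$. Q.E.D.

*Remark 4.3.* Let a discrete group $D$ act outerly on a factor $N$ with a faithful normal state. The dual action of the group von Neumann algebra $\mathcal A=\lambda(D)''$ on $N\rtimes D$ is minimal, with fixed point algebra $N$. A left coideal $\mathcal B$ contains $\lambda_s*b=h(\lambda_s^*b)\lambda_s$ for all $b\in\mathcal B$ and $s\in D$. So $\mathcal B=\lambda(D_0)''=\mathcal B_{N\rtimes D_0}$ for the subgroup $D_0=\{s;\ \lambda_s\in\mathcal B\}$. By Theorem 4.2, $D_0\mapsto N\rtimes D_0$ is a bijection from the subgroups of $D$ onto the intermediate algebras of $N\subset N\rtimes D$. This is [ILP, Theorem 3.13].
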